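\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{propsec}{Proposition}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{On the Spectrum of Sturmian Hamiltonians\\ with Hopping of Arbitrary Finite Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Sturmian Hamiltonian with hopping of any finite range has Cantor spectrum of zero Lebesgue measure. This holds for every irrational frequency and almost every hopping, and also for almost every frequency and every hopping that connects the lattice. The first statement extends to strips and to all aperiodic Boshernitzan subshifts. The proof replaces trace maps by Kotani theory on a center bundle and analytic continuation in the hopping amplitudes.
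\end{abstract}

\tableofcontents

\section{Introduction}
We study the operators on $\ell^2(\Z)$ given by
\begin{equation}\label{sturm}
[H\psi](n)=\sum_{k=1}^w t_k\big(\psi(n+k)+\psi(n-k)\big)+\lambda\chi_{[1-\alpha,1)}(n\alpha+\theta \bmod 1)\,\psi(n).
\end{equation}
Here $\alpha\in(0,1)$ is an irrational frequency, $\theta$ is the phase, and $\lambda\neq0$ is the coupling constant. The hopping amplitudes $t_1,\dots,t_w$ are real, and $t_w\ne0$. The spectrum does not depend on $\theta$, and we denote it by $\sigma_{\lambda,\alpha,t}$.

For $w=1$ this is the Sturmian Hamiltonian, the standard model of an electron in a one-dimensional quasicrystal. Its spectrum is a Cantor set of zero Lebesgue measure, by \cite{Su} for the golden mean and by \cite{BIST} in general. A detailed theory has grown from this fact. All gaps are open \cite{BBL}, and the Hausdorff dimension is well understood at large coupling \cite{LQW,CQ}. The dimension tends to one as $\lambda\to0$ for the golden mean \cite{DG}, for eventually periodic frequencies \cite{M}, and for frequencies of bounded type, as shown by Luna \cite{Lu}.

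These results rest on trace identities for $2\times2$ matrices, which are lost as soon as an electron can hop to a second neighbor. Since nearest-neighbor hopping is an approximation, one would like to know whether the zero-measure spectrum belongs to the quasicrystal or only to the approximation. We prove the following.

\begin{theorem}\label{main}
Let $\alpha$ be irrational, $\lambda\neq0$ and $t_w\neq0$. Then $\sigma_{\lambda,\alpha,t}$ is a Cantor set of zero Lebesgue measure in each of the following cases.
\begin{itemize}
\item[(a)] The vector $(t_1,\dots,t_{w-1})$ lies outside a Lebesgue null and meager subset of $\R^{w-1}$, which depends on $\alpha,\lambda,t_w$.
\item[(b)] The partial quotients of $\alpha$ are unbounded and $\gcd\{k:t_k\neq0\}=1$. In this case the spectrum is also purely singular continuous for almost every $\theta$.
\item[(c)] The polynomial $p$ defined by $p(\xi+\xi^{-1})=\sum_{k=1}^wt_k(\xi^k+\xi^{-k})$ has no critical point in $[-2,2]$, and $|\lambda|<\lambda_0$, where $\lambda_0>0$ depends only on the hopping.
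\end{itemize}
\end{theorem}

Part (a) includes the Fibonacci potential at every coupling. Part (b) has no exceptional couplings or hoppings, and it applies to almost every $\alpha$. For $w=2$, the condition in (c) reads $|t_1|>4|t_2|$.

For $w=1$ there is also an approach without trace maps. Kotani \cite{Ko} showed that an aperiodic ergodic potential with finitely many values has positive Lyapunov exponent at almost every energy. Lenz \cite{Le} and Damanik--Lenz \cite{DL1} deduced zero-measure spectrum for linearly repetitive and for Boshernitzan subshifts. For larger transfer matrices, the theory of Kotani and Simon \cite{KS} constrains the potential when \emph{all} exponents vanish on a set of positive measure. This leaves the possibility that one channel conducts while the others are closed, which is the case we have to exclude.

Kotani theory on a center bundle has been developed for long-range quasi-periodic operators by Ge, Jitomirskaya and You \cite{GJY}; see also \cite{LWYZ}. We use that idea, in a form that we prove here. We are not aware of an earlier zero-measure theorem for finitely valued potentials with hopping of general finite range or on strips, apart from operators that decouple into nearest-neighbor chains.

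\subsection{Background Material}
Part (a) is a special case of a theorem on quasi-one-dimensional operators. Let $\mathcal A$ be a finite alphabet and let $\Omega\subset\mathcal A^\Z$ be an infinite minimal subshift, with shift map $S$. A word is \textit{legal} if it occurs in $\Omega$. The \textit{Boshernitzan condition} is the following.
\begin{itemize}
\item[(B)] There are an invariant probability measure $\mu$ and $c>0$ such that, for infinitely many $n$, every legal word of length $n$ has a cylinder of measure at least $c/n$.
\end{itemize}
It implies unique ergodicity \cite{Bo}. It holds for all Sturmian subshifts, all primitive substitutions, and the codings of almost all interval exchanges \cite{DL1,DL2}.

Fix a range $w\geq1$ and a width $d\geq1$, and put $m=wd$. On $\ell^2(\Z,\C^d)$ consider
\begin{equation}\label{general}
[H_{t,\omega}\psi](n)=\sum_{|k|\le w}t_{|k|}\psi(n+k)+U(\omega_n)\psi(n),\qquad\omega\in\Omega.
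\end{equation}
The $t_k$ are diagonal $d\times d$ matrices, and each $U(a)$ is a real symmetric matrix. We fix $U$ and a real invertible $t_w$, and we regard $t=(t_0,\dots,t_{w-1})$ as a point of $\C^m$. For $t\in\R^m$ the operator is self-adjoint. By minimality its spectrum $\Sigma_t$ does not depend on $\omega$.

\begin{theorem}\label{general theorem}
Suppose that $\Omega$ satisfies (B) and that $a\mapsto U(a)_{rr}$ is injective for each $r$. Then for all $t\in\R^m$ outside a Lebesgue null and meager set, $\Sigma_t$ is a Cantor set of zero Lebesgue measure.
\end{theorem}

For $w=1$ this covers Schr\"odinger operators on the strip $\Z\times\{1,\dots,d\}$, with generic energies $t_0$ assigned to the rows. The exceptional set cannot be omitted. For example, the period doubling sequence is constant on one of the sublattices $2\Z$ and $2\Z+1$. So for $d=1$, $w=2$ and $t_1=0$, its spectrum contains an interval.

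\subsection{Approach and Outline of Paper}
Every infinite subshift contains two sequences with a common past and different futures. We fix such a pair:
\begin{equation}\label{pair}
\omega^1_n=\omega^2_n\ \text{ for all } n<0,\qquad \omega^1_0\neq\omega^2_0 .
\end{equation}
We show that spectrum of positive measure forces the change from $\omega^1$ to $\omega^2$ to reflect none of the slowly decaying waves. This is an analytic condition on the complex parameter $t$.

The condition clearly fails for suitable large $t$. The difficulty is that it is defined only where the slow waves are separated from the fast ones, and this region could have components that never reach large parameters. We rule out such components by treating the vector of all Lyapunov exponents as a proper map on $\C^m$, much as escape rates are used in polynomial dynamics \cite{BH}.

\begin{itemize}
\item Section \ref{splittings} shows that every gap between Lyapunov exponents is dominated, and defines the sets $\cN_j$ of parameters without reflection.
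\item Section \ref{kotani} proves Theorem \ref{positive measure}, which places spectrum of positive measure next to an open set of complex energies in some $\cN_j$.
\item Section \ref{parameters} proves Theorem \ref{no interior}, which says that $\cN_j$ has empty interior.
\item Section \ref{fixed} treats a fixed hopping, as needed for (b) and (c).
\item Section \ref{conclusion} deduces Theorems \ref{main} and \ref{general theorem}.
\end{itemize}
The hypotheses of Theorem \ref{general theorem} are in force throughout. For $z\in\C$ we write $t-z$ for $(t_0-z,t_1,\dots,t_{w-1})$, so that $H_{t-z,\omega}=H_{t,\omega}-z$. We write $z=E+i\eta$, and $\C_+$ is the upper half-plane.

\section{Transfer Matrices and Dominated Splittings}\label{splittings}
\subsection{Wronskian and Flux}
The data of a sequence $\psi$ at time $n$ is $\Psi(n)=(\psi(n-w),\dots,\psi(n+w-1))\in\C^{2m}$. The equation $H_{t,\omega}\psi=0$ at the site $n$ reads $\Psi(n+1)=A_t(\omega_n)\Psi(n)$, where $A_t(a)$ is invertible and polynomial in $t$. We identify a solution with its data $\Psi(0)$.

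Let $\cdot$ denote the bilinear dot product. The \textit{Wronskian}
$$[\varphi,\psi]_n=\sum_{k=1}^w\sum_{i=n-k}^{n-1}\big(\varphi(i)\cdot t_k\psi(i+k)-\varphi(i+k)\cdot t_k\psi(i)\big)$$
is a skew form in the data at time $n$. It is nondegenerate because $t_w$ is invertible, and it satisfies
\begin{equation}\label{green}
[\varphi,\psi]_{n+1}-[\varphi,\psi]_n=\varphi(n)\cdot(H_{t,\omega}\psi)(n)-(H_{t,\omega}\varphi)(n)\cdot\psi(n).
\end{equation}
Thus the cocycle $A_t$ is symplectic. Its Lyapunov exponents $L_1(t)\geq\dots\geq L_{2m}(t)$ with respect to $\mu$ satisfy $L_{2m+1-i}=-L_i$. We put $\gamma_i=L_1+\dots+L_i$, $L_0=+\infty$ and $L_{2m+1}=-\infty$.

For real $t$, the \textit{flux} $Q_n(\psi)=\frac i2[\overline\psi,\psi]_n$ is a nondegenerate Hermitian form in the data. We write $Q=Q_0$. If $H_{t,\omega}\psi=z\psi$, then (\ref{green}) gives
\begin{equation}\label{flux}
Q_{n+1}(\psi)=Q_n(\psi)-\eta|\psi(n)|^2 .
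\end{equation}

\subsection{Domination}
The index $i$ is \textit{dominated} if there is a continuous invariant splitting $\C^{2m}=F_i(\omega)\oplus G_i(\omega)$ with $\dim F_i=i$ such that some fixed iterate expands every unit vector of $F_i$ at least twice as much as every unit vector of $G_i$. The indices $0$ and $2m$ are trivially dominated. We use the following known facts.

\begin{itemize}
\item[(F1)] For a continuous cocycle over a uniquely ergodic system, the norm of the $n$-th iterate is at most $e^{(L+o(1))n}$ uniformly, where $L$ is the top exponent \cite{Fu}.
\item[(F2)] The index $i$ is dominated if and only if the ratio of the $(i+1)$-st to the $i$-th singular value of the $n$-th iterate decays exponentially in $n$, uniformly in $\omega$ \cite{BG}.
\item[(F3)] Domination persists under small perturbations of the matrices. The spaces $F_i,G_i$ are continuous in $(\omega,t)$ and holomorphic in $t$. The sum $\gamma_i$ is continuous under such perturbations and pluriharmonic in $t$ \cite{Ru}.
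\item[(F4)] Domination is equivalent to a cone condition \cite[Appendix B]{BDV}. It therefore extends, with uniform constants, to all sequences whose words of some fixed large length are legal. If two such sequences agree on $[-n,-1]$, their spaces $F_i$ are $O(e^{-cn})$ apart.
\end{itemize}

By (F1), the space $G_i$ consists of the solutions that grow at rate at most $L_{i+1}$ as $n\to+\infty$, and all other solutions grow at rate at least $L_i$. Likewise, $F_i$ consists of the solutions that grow at rate at most $-L_i$ as $n\to-\infty$, and all others grow at rate at least $-L_{i+1}$. In particular, $F_i(\omega)$ depends only on $(\omega_n)_{n<0}$, and $G_i(\omega)$ only on $(\omega_n)_{n\geq0}$.

The next lemma adapts the $\mathrm{SL}(2,\R)$ argument of \cite{DL1}.

\begin{lemma}\label{domination}
If $L_i(t)>L_{i+1}(t)$, then the index $i$ is dominated.
\end{lemma}
\begin{proof}
For a legal word $u$, let $A(u)$ be its transfer matrix and put $f_k(u)=\log\|\wedge^kA(u)\|$. By (F1), for each $\epsilon>0$ we have
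\begin{equation}\label{upper}
f_k(u)\leq(\gamma_k+\epsilon)|u|+C_\epsilon .
\end{equation}
Take $l$ and $\kappa$ from Proposition \ref{words}, and let $u$ have length $l$ or $2l$. Disjoint copies of $u$ cover a proportion $\kappa_u\geq\kappa$ of a typical sequence. Cutting the sequence at these copies and using subadditivity gives
$$\gamma_i\leq\kappa_u\frac{f_i(u)}{|u|}+(1-\kappa_u)(\gamma_i+\epsilon)+\frac{C_\epsilon}{|u|}.$$
Hence $f_i(u)=\gamma_i|u|+o(l)$, uniformly over these words, as $l\to\infty$.

Cut any legal word into blocks of length $l$ and a remainder. Let $B_1,B_2,\dots$ be the $i$-th exterior powers of the matrices of the blocks, and put $\delta=L_i-L_{i+1}$. The ratio of the two largest singular values of $B_k$ is $\exp(f_{i+1}+f_{i-1}-2f_i)\leq e^{-\delta l+o(l)}$. Also, $\|B_{k+1}B_k\|\geq e^{-o(l)}\|B_{k+1}\|\|B_k\|$. So if $x_k$ and $y_k$ are the top right and left singular vectors of $B_k$, then $|\langle x_{k+1},y_k\rangle|\geq\beta$, with $\beta=e^{-o(l)}$.

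Suppose that $|\langle v,x_k\rangle|\geq\frac\beta2|v|$. Then $|B_kv|\geq\frac\beta2\|B_k\||v|$, and $B_kv$ makes an angle at most $e^{-\delta l+o(l)}$ with $y_k$. For large $l$, the vector $B_kv$ therefore satisfies the same condition with respect to $x_{k+1}$. By induction, $f_i(u)\geq(\gamma_i-\epsilon)|u|-C_\epsilon'$ for all legal words. Together with (\ref{upper}) for $k=i\pm1$, this verifies (F2).
\end{proof}

\begin{lemma}\label{continuity}
The exponents are continuous functions of $(t,U)$.
\end{lemma}
\begin{proof}
Each $\gamma_i$ is an infimum of continuous functions, so it is upper semicontinuous. At a given parameter, $\gamma_i$ is continuous for every dominated index $i$. Let $a<i<b$, where $a$ and $b$ are consecutive dominated indices. By concavity in $i$, $\gamma_i$ is at least the linear interpolation of $\gamma_a$ and $\gamma_b$. By Lemma \ref{domination}, equality holds at the given parameter. So $\gamma_i$ is also lower semicontinuous there.
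\end{proof}

\subsection{Comparison with the Free Operator}
Write $H_{t,\omega}=T+U$, where $T$ is the convolution part of (\ref{general}). The symbol of $T$ in row $r$ factors as
\begin{equation}\label{symbol}
T_r(\zeta)=\sum_{|k|\leq w}(t_{|k|})_{rr}\,\zeta^k=(t_w)_{rr}\prod_{\xi}(\zeta-\xi)\Big(1-\frac1{\zeta\xi}\Big),
\end{equation}
where the product runs over $w$ roots with $|\xi|\geq1$. We order the roots of all rows as $|\xi_1|\geq\dots\geq|\xi_m|$. Let $\ell^2_g$ be the space of sequences $\psi$ with $e^{-gn}\psi(n)\in\ell^2$. On this space, $T$ is unitarily equivalent to multiplication by the symbols on the circle $|\zeta|=e^g$.

\begin{lemma}\label{comparison}
\leavevmode
\begin{itemize}
\item[(1)] If $H_{t,\omega}$ is invertible on $\ell_g^2$ for every $\omega$, then $g$ is not a Lyapunov exponent.
\item[(2)] There is a constant $R_0$ such that $\big|L_i(t)-\log|\xi_i|\big|\leq R_0$ for all $t\in\C^m$ and $i\leq m$.
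\end{itemize}
In particular, the map $L=(L_1,\dots,L_m):\C^m\to\R^m$ is proper.
\end{lemma}
\begin{proof}
If $g$ is an exponent, Oseledets' theorem gives, for almost every $\omega$, a solution with $|\Psi(n)|=e^{gn+o(|n|)}$ as $n\to\pm\infty$. Suitable truncations of it are approximate null vectors in $\ell^2_g$. This proves (1).

Suppose that $g$ is at distance at least $R$ from all the numbers $\pm\log|\xi_i|$. On $|\zeta|=e^{|g|}$, each term of the product in (\ref{symbol}) has modulus at least $e^R-2$, and $T_r(\zeta)=T_r(1/\zeta)$. For large $R$, independent of $t$, it follows that $T+sU$ is invertible on $\ell^2_g$ for all $s\in[0,1]$. By (1) and Lemma \ref{continuity}, the number of exponents above $g$ does not depend on $s$. At $s=0$ the exponents are $\pm\log|\xi_i|$. This gives (2) with $R_0=4mR$.

Finally, if $L_1$ is bounded then so are the roots, and hence so is $t$.
\end{proof}

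\subsection{Parameters without Reflection}
For $1\leq j\leq m$, consider the open set
$$\cU_j=\{t\in\C^m: L_{m-j}(t)>L_{m-j+1}(t)\ \text{ and }\ L_m(t)>0\}.$$
On $\cU_j$ the indices $m$ and $m\pm j$ are dominated. The space
$$\Lambda_j(\omega,t)=F_{m+j}(\omega,t)\cap G_m(\omega,t)$$
has dimension $j$ and is holomorphic in $t$. It consists of the slowly decaying solutions.

\begin{definition}
With $\omega^1,\omega^2$ as in (\ref{pair}), we let $\cN_j$ be the set of $t\in\cU_j$ such that $[\psi^1,\psi^2]_0=0$ for all $\psi^1\in\Lambda_j(\omega^1,t)$ and $\psi^2\in\Lambda_j(\omega^2,t)$.
\end{definition}

This is a complex analytic subset of $\cU_j$. The pairing is a reflection amplitude. Indeed, for $\psi^1\in G_m(\omega^1)$ and $\psi^2\in G_m(\omega^2)$, summing (\ref{green}) gives
\begin{equation}\label{amplitude}
[\psi^1,\psi^2]_0=\sum_{n\geq0}\psi^1(n)\cdot\big(U(\omega^2_n)-U(\omega^1_n)\big)\psi^2(n).
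\end{equation}

\section{Spectrum of Positive Measure}\label{kotani}
In this section $t\in\R^m$ is fixed, and we write $L_i(z)$ for $L_i(t-z)$. For $\eta\neq0$, Lemma \ref{comparison}(1) gives $L_m(z)>0$. So $G_m$ and $F_m$ are the spaces of solutions that are square summable at $+\infty$ and at $-\infty$, respectively. By (\ref{flux}),
\begin{equation}\label{definite}
Q(\psi)=\eta\sum_{n\geq0}|\psi(n)|^2\ \text{ on } G_m,\qquad Q(\psi)=-\eta\sum_{n<0}|\psi(n)|^2\ \text{ on }F_m.
\end{equation}

\begin{theorem}\label{positive measure}
Suppose that $\Sigma_t$ has positive measure. Then there are $j\geq1$, an energy $E_0\in\Sigma_t$ at which exactly $2j$ exponents vanish, and a disc $D$ centered at $E_0$, such that $t-z\in\cN_j$ for all $z\in D\cap\C_+$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Coordinates on the Center Bundle}
Suppose that $L_m(E)>0$. By Lemmas \ref{domination} and \ref{continuity}, no energy near $E$ admits a nonzero polynomially bounded solution. Almost every energy with respect to the spectral measures admits one (Sch'nol's theorem), so $E\notin\Sigma_t$.

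Hence, for some $j\geq1$, exactly $2j$ exponents vanish on a subset of $\Sigma_t$ of positive measure. Let $E_0$ be a density point of this subset that belongs to it. Let $D$ be a small disc centered at $E_0$, on a neighborhood of whose closure the indices $m\pm j$ are dominated. We write $D_\pm$ for the open half-discs, $I=D\cap\R$, and $Z$ for the part of the subset that lies in $I$.

The center bundle $E^c=F_{m+j}\cap G_{m-j}$ has dimension $2j$. At $E_0$ the form $Q$ is conserved, so a comparison of growth rates shows that $E^c$ is $Q$-orthogonal to $F_{m-j}\oplus G_{m+j}$. Thus $Q$ is nondegenerate on $E^c$. Its signature there is $(j,j)$, since complex conjugation preserves $E^c$ and changes the sign of $Q$.

Let $J$ be the form $|x|^2-|y|^2$ on $\C^j\oplus\C^j$. We identify forms with their matrices. Since $\Omega$ is totally disconnected, there is a continuous frame $B_0(\omega):\C^{2j}\to E^c(\omega,E_0)$ with $B_0^*QB_0=J$. Let $B_1(\omega,z)$ be its projection to $E^c(\omega,z)$ along $F_{m-j}\oplus G_{m+j}$. After shrinking $D$, we may define
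$$B(\omega,z)=B_1(\omega,z)\big(J\,B_1(\omega,\overline z)^*QB_1(\omega,z)\big)^{-1/2}.$$
This frame is continuous in $\omega$ and holomorphic in $z$. It satisfies $B^*QB=J$ for real $z$, and hence $B^*QB=J+O(|\eta|)$ in general.

Consequently, a $j$-dimensional subspace of $E^c$ on which $Q\geq0$ is the image under $B$ of the graph of a $j\times j$ matrix $X$ with $\|X\|\leq1+O(|\eta|)\leq2$. We call $X$ its \textit{coordinate}. By (\ref{definite}), this applies to
$$E^c\cap G_m=\Lambda_j\ \text{ for }z\in D_+,\qquad E^c\cap F_m\ \text{ for }z\in D_-.$$
Their coordinates $X_\pm(\omega,z)$ are bounded and holomorphic on $D_\pm$, and continuous in $\omega$. They have boundary values $X_\pm(\omega,E)$, of norm at most one, for almost every $E\in I$.

When uniformly bounded holomorphic functions converge pointwise, their boundary values converge weakly. So the maps $\omega\mapsto X_\pm(\omega,\cdot)\in L^2(I)$ are weakly continuous, and in particular measurable.

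\subsection{The Center is Reflectionless}
The first lemma is a version of Kotani's inequality; compare \cite{KS}.

\begin{lemma}\label{interior}
We have $\|X_+(\omega,E)\|<1$ for almost every $(\omega,E)\in\Omega\times Z$.
\end{lemma}
\begin{proof}
Put $L^c=\gamma_m-\gamma_{m-j}$. On $D$ the function $\gamma_{m-j}$ is harmonic. The function $\gamma_m$ is subharmonic, and harmonic off the real axis. Both are invariant under conjugation. So $L^c$ is the logarithmic potential of a finite measure $\nu$ on $\R$, plus a harmonic function that is even in $\eta$. Since $L^c=0$ on $Z$, for $E\in Z$ we have
$$L^c(E+i\eta)=\frac12\int\log\Big(1+\frac{\eta^2}{(E-x)^2}\Big)d\nu(x)+O(\eta^2).$$
This is $O(\eta)$ whenever the Hardy--Littlewood maximal function of $\nu$ is finite at $E$, and hence for almost every $E\in Z$.

For $z\in D_+$, let $h(\omega)$ be the maximum of $|\psi(0)|^2/Q(\psi)$ over $\Lambda_j(\omega)$. The exponents on $\Lambda_j$ add up to $-L^c$. We compute this sum using the volume defined by $Q$. By (\ref{flux}), on $\Lambda_j$ the eigenvalues of $Q_1$ relative to $Q_0$ are at most $1$, and the smallest is $1-\eta h$. Hence
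$$2L^c(z)\geq-\int\log(1-\eta h)\,d\mu\geq\eta\int h\,d\mu.$$

The values $\psi(0),\dots,\psi(2w-1)$ determine $\Psi(0)$ with uniform bounds, and $Q_k\leq Q_0$ for $k\geq0$. So for $\psi\in\Lambda_j(\omega)$ we have
$$|\Psi(0)|^2\leq C\,Q(\psi)\sum_{k=0}^{2w-1}h(S^k\omega).$$
Take $\psi=B(x,X_+x)$, where $x$ is a unit vector with $|X_+x|=\|X_+\|$. Then $|\Psi(0)|\geq c$ and $0<Q(\psi)\leq1-\|X_+\|^2+C\eta$. Therefore
$$\int\frac{d\mu(\omega)}{1-\|X_+(\omega,E+i\eta)\|^2+C\eta}\leq C'\,\frac{L^c(E+i\eta)}\eta ,$$
and Fatou's lemma completes the proof.
\end{proof}

The next proof uses the hyperbolic metric in the manner of Breimesser--Pearson \cite{BP} and Remling \cite{Re}, together with recurrence.

\begin{lemma}\label{reflectionless}
For every $\omega\in\Omega$, we have $X_+(\omega,E)=X_-(\omega,E)$ for almost every $E\in Z$.
\end{lemma}
\begin{proof}
By weak continuity, and since $\mu$ has full support, it suffices to treat almost every $\omega$. We apply Poincar\'e recurrence to the map $\omega\mapsto X_+(\omega,\cdot)\in L^2(I)$ and pass to a subsequence. This gives $n_k\to\infty$ such that
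\begin{equation}\label{recurrence}
X_+(S^{-n_k}\omega,E)\to X_+(\omega,E)\quad\text{for almost every }E\in I.
\end{equation}

Fix a matrix $X_0$ in the open unit ball. Let $\eta\leq0$ be small, depending on $X_0$. Then $Q$ is positive on the subspace of $E^c(S^{-n}\omega,z)$ with coordinate $X_0$. We transport this subspace forward $n$ steps, to $E^c(\omega,z)$. By (\ref{flux}) it remains positive, so it has a coordinate $Y_n(z)$. This is bounded and holomorphic up to the real axis.

The solutions in the transported subspace satisfy $|\eta|\sum_{k=-n}^{-1}|\psi(k)|^2\leq Q(\psi)$. So for $\eta<0$, every limit of these subspaces lies in $E^c\cap F_m$, and hence equals it. Thus $Y_n(z)\to X_-(\omega,z)$, and therefore $Y_n\to X_-(\omega,\cdot)$ weakly on $I$.

For real $E$, the cocycle preserves $J$ in the frame $B$. It therefore acts on the open unit ball of matrices by biholomorphisms. These preserve the Carath\'eodory distance $\rho$, which is continuous and satisfies $\|X-X'\|\leq2\rho(X,X')$. The $n$-step map sends $X_0$ to $Y_n(E)$ and $X_+(S^{-n}\omega,E)$ to $X_+(\omega,E)$. So Lemma \ref{interior} and (\ref{recurrence}) give, for almost every $E\in Z$,
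$$\|Y_{n_k}(E)-X_+(\omega,E)\|\leq2\rho\big(X_0,X_+(S^{-n_k}\omega,E)\big)\longrightarrow2\rho\big(X_0,X_+(\omega,E)\big).$$
Passing to the weak limit, we obtain
$$\|X_-(\omega,E)-X_+(\omega,E)\|\leq2\rho\big(X_0,X_+(\omega,E)\big)$$
almost everywhere on $Z$. It remains to let $X_0$ run through a countable dense subset of the ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive measure}.]
For $x^1,x^2\in\C^j$, consider the bounded holomorphic functions on $D_\pm$ given by
$$g_\pm(z)=\big[B(\omega^1,z)(x^1,X_\pm(\omega^1,z)x^1),\ B(\omega^2,z)(x^2,X_\pm(\omega^2,z)x^2)\big]_0 .$$
For $z\in D_-$, both vectors lie in $F_m(\omega^1)=F_m(\omega^2)$. The Wronskian vanishes on this space, because its solutions decay at $-\infty$. So $g_-\equiv0$. By Lemma \ref{reflectionless}, the boundary values of $g_+$ then vanish almost everywhere on $Z$. Since $Z$ has positive measure, $g_+\equiv0$. This says that $t-z\in\cN_j$ for $z\in D_+$.
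\end{proof}

\section{Continuation in the Hopping Amplitudes}\label{parameters}
\begin{theorem}\label{no interior}
For each $j$, the set $\cN_j$ has empty interior.
\end{theorem}

We first show that every component of $\cU_j$ reaches a region where the exponents are large and widely separated. We then compute the reflection amplitude in that region.

\subsection{Components of the Dominated Region}
\begin{proposition}\label{onto}
Let $\cU$ be a connected component of $\cU_j$. Then $L(\cU)$ contains the chamber $\mathcal C=\{x\in\R^m:x_1>\dots>x_m>0\}$.
\end{proposition}
\begin{proof}
Choose $t^*\in\cU$ at which the number $s$ of distinct values among $L_1,\dots,L_m$ is maximal. Consider the open set on which $L_m>0$ and on which all the strict inequalities $L_i>L_{i+1}$ that hold at $t^*$ remain true. Let $\cV$ be its component containing $t^*$. Then $\cV\subset\cU$.

By maximality, the exponents that coincide at $t^*$ coincide throughout $\cV$. Each of the $s$ distinct values is therefore a multiple of a difference of two sums $\gamma_i$ with dominated indices. By (F3), these values are pluriharmonic on $\cV$. Locally they form the real part of a holomorphic map $\Phi$ into $\C^s$, which is unique up to an additive constant.

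For $x\in L(\cV)$, the level set $Y=\{t\in\cV:L(t)=x\}$ is bounded, by Lemma \ref{comparison}. It is also closed in $\C^m$, since a limit point has the same exponents and so belongs to $\cV$. Let $Y'\subset Y$ be the set of points at which the local fiber of $\Phi$ has positive dimension. The fiber dimension is upper semicontinuous \cite{Ch}, so $Y'$ is compact.

Through each point of $Y'$ passes an analytic set of positive dimension that is contained in $Y'$. At a point of $Y'$ farthest from the origin, this contradicts the maximum principle. Hence $Y'$ is empty, and the fibers of $\Phi$ are discrete.

It follows that $s=m$, and that $\Phi$ is an open map \cite{Ch}. So $L(\cV)$ is an open subset of $\mathcal C$. It is also closed in $\mathcal C$. Indeed, if $t^k\in\cV$ and $L(t^k)\to x\in\mathcal C$, then by properness a subsequence converges to a point with exponents $x$, and this point lies in $\cV$. Since $\mathcal C$ is connected, $L(\cV)=\mathcal C$.
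\end{proof}

\subsection{Reflection at Large Parameters}
\begin{proposition}\label{large}
If $M$ is sufficiently large, $L_m(t)=M$ and $L_{m-1}(t)\geq3M$, then $t\notin\cN_j$ for every $j$.
\end{proposition}
\begin{proof}
All implied constants are independent of $t$. By Lemma \ref{comparison}, we have $\log|\xi_m|=M+O(1)$ and $\log|\xi_i|\geq3M-O(1)$ for $i<m$. Let $r$ be the row of $\xi_m$. Put $\tau=(t_w)_{rr}\prod(-\xi)$, where the product runs over the roots of that row. From (\ref{symbol}),
$$T_r(\zeta)=\tau\big(1+O(e^{-M})\big)\ \text{ on }|\zeta|=1,\qquad|T_r(\zeta)|\geq ce^M|\tau|\ \text{ on }|\zeta|=e^{-2M}.$$
Moreover, the symbols of all rows have modulus at least $ce^M$ on both circles. So $\|T^{-1}U\|=O(e^{-M})$ on both $\ell^2_0$ and $\ell^2_{-2M}$.

Let $\delta$ be the unit vector at site $0$ in row $r$, and let $\omega\in\Omega$. Let $x\in\ell^2_0$ and $y\in\ell^2_{-2M}$ be the solutions of $H_{t,\omega}x=H_{t,\omega}y=\tau\delta$. Each is given, in its own space, by $(1+T^{-1}U)^{-1}T^{-1}\tau\delta$. Hence
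$$\|x-\delta\|_{\ell^2_0}=O(e^{-M}),\qquad\|y\|_{\ell^2_{-2M}}=O(e^{-M}).$$
The difference $\psi=x-y$ solves $H_{t,\omega}\psi=0$ and satisfies
\begin{equation}\label{concentrated}
\sum_{n\geq0}|\psi(n)-\delta(n)|^2=O(e^{-2M}).
\end{equation}
It is square summable at $+\infty$, so it lies in $G_m$. It is $O(e^{2M|n|})$ at $-\infty$, and $2M<L_{m-1}$, so it lies in $F_{m+1}$. Thus $\psi\in\Lambda_j(\omega,t)$ whenever $t\in\cU_j$.

Let $\psi^1,\psi^2$ be these solutions for $\omega^1,\omega^2$. By (\ref{amplitude}) and (\ref{concentrated}),
$$[\psi^1,\psi^2]_0=U(\omega^2_0)_{rr}-U(\omega^1_0)_{rr}+O(e^{-M}).$$
This is nonzero for large $M$, because $a\mapsto U(a)_{rr}$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{no interior}.]
An analytic subset of $\cU_j$ with an interior point contains a whole component of $\cU_j$. By Propositions \ref{onto} and \ref{large}, every component contains a point outside $\cN_j$.
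\end{proof}

\section{Sturmian Potentials with a Fixed Hopping}\label{fixed}
We now return to (\ref{sturm}). Thus $d=1$, $m=w$, $t_0=0$, $U(a)=\lambda a$, and $\Omega\subset\{0,1\}^\Z$ is the Sturmian subshift. For the pair (\ref{pair}) we take
$$\omega^1_n=\chi_{[1-\alpha,1)}((n-1)\alpha),\qquad\omega^2_n=\chi_{(1-\alpha,1]}((n-1)\alpha),$$
with both functions extended periodically. These sequences differ only at $n=0$ and $n=1$, so (\ref{amplitude}) becomes
\begin{equation}\label{two sites}
[\psi^1,\psi^2]_0=\lambda\big(\psi^1(1)\psi^2(1)-\psi^1(0)\psi^2(0)\big).
\end{equation}

\subsection{Frequencies of Unbounded Type}
For a fixed hopping, only the energy can be varied. We replace the continuation of Section \ref{parameters} by an argument of Liouville type.

\begin{proposition}\label{liouville}
Under the hypotheses of Theorem \ref{main}(b), there is no $j$ and no closed disc $D'\subset\C_+$ such that $t-z\in\cN_j$ for all $z\in D'$.
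\end{proposition}
\begin{proof}
Suppose that $j$ and $D'$ exist. Let $q=q_k$ be a continued fraction denominator of $\alpha$, and put $N=a_{k+1}$. We let $k$ run through a sequence along which $N\to\infty$. All constants below are independent of $k$.

By the best approximation property, $\omega^1_n=\omega^1_{n-q}$ for $-q_{k+1}+1<n<0$. So there is a $q$-periodic sequence $\pi$ that agrees with $\omega^1$ and $\omega^2$ on $[-Nq,-1]$. All words of $\pi$ of length at most $(N-1)q$ are legal.

\medskip\noindent\textbf{Step 1:} We construct a bounded holomorphic function.

For $z\in\C_+$, let $F_m(\pi)$ and $G_m(\pi)$ be the spaces of solutions for the potential $\lambda\pi$ that decay at $-\infty$ and at $+\infty$. By (\ref{definite}), on compact subsets of $\C_+$ the form $Q$ is uniformly negative on all the spaces $F_m$ and uniformly positive on all the spaces $G_m$. So these two kinds of spaces are uniformly transversal.

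For $x\in G_m(\pi)$ and $i=1,2$, let $\psi^i_x$ be the unique vector of $G_m(\omega^i)$ with $\psi^i_x-x\in F_m(\pi)$. Define the quadratic form $h(x)=[\psi^1_x,\psi^2_x]_0$. Let $P$ be the monodromy matrix of $\pi$ restricted to $G_m(\pi)$, and let $\mu_1,\dots,\mu_m$ be its eigenvalues. By (\ref{flux}), $P$ is a contraction for the norm defined by $Q$.

Fix a vector $y_0\in\C^{2m}$ with $|y_0|\leq m$, to be chosen in Step 3. Let $y(z)$ be its projection to $G_m(\pi)$ along $F_m(\pi)$, and put
$$\Delta(z)=\prod_{b=1}^mh(y_b),\qquad y_b=\prod_{b'\neq b}(P-\mu_{b'})\,y(z).$$
This expression is symmetric in the eigenvalues, so $\Delta$ is holomorphic on $\C_+$. It is bounded on compact subsets, uniformly in $k$. By the Cayley--Hamilton theorem, $Py_b=\mu_by_b$.

\medskip\noindent\textbf{Step 2:} We show that $|\Delta|\leq Ce^{-cNq}$ on $D'$.

By (F4), for large $N$ the indices $m$ and $m+j$ are dominated along $\pi$, uniformly on $D'$. Moreover, $F_m(\pi)$ and $F_{m+j}(\pi)$ are within $O(e^{-cNq})$ of the corresponding spaces for $\omega^i$.

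Let $\mu_b$ be an eigenvalue of $P$ of largest modulus. Among all $2m$ Floquet multipliers, it is the $(m+1)$-st in modulus, so $y_b\in F_{m+j}(\pi)$. Since $F_m(\pi)\subset F_{m+j}(\pi)$, the vector $\psi^i_{y_b}$ also lies in $F_{m+j}(\pi)$. It lies in $G_m(\omega^i)$ as well. By transversality, it is within $O(e^{-cNq})$ of $\Lambda_j(\omega^i)$. As $t-z\in\cN_j$, we get $|h(y_b)|\leq Ce^{-cNq}$. The other factors of $\Delta$ are bounded.

\medskip\noindent\textbf{Step 3:} We show that $|\Delta(z_0)|\geq e^{-Cq}$ at a fixed point $z_0$.

Take $z_0$ from Proposition \ref{floquet}, with $\epsilon$ small depending only on $\lambda$. Let $x_1,\dots,x_m$ be the decaying Floquet solutions at $z_0$, with data of norm one, and choose $y_0=\sum_bx_b$. Then
$$|\Delta(z_0)|=\prod_b|h(x_b)|\prod_{b\neq b'}|\mu_b-\mu_{b'}|^2 .$$

Fix $x=x_b$. Let $\widetilde H^i$ be the operator whose potential is $\lambda\pi$ on $n<0$ and $\lambda\omega^i$ on $n\geq0$. The solution
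$$x-(\widetilde H^i-z_0)^{-1}\big(\lambda(\omega^i-\pi)\chi_{\{n\geq0\}}x\big)$$
has the same data at time $0$ as $\psi^i_x$, and it agrees with $\psi_x^i$ on $n\geq0$. The resolvent has norm at most $\epsilon$, and $|x(n+1)|\leq\epsilon|x(n)|$. So (\ref{two sites}) gives
$$|h(x)|=|\lambda||x(0)|^2(1+O(\epsilon)).$$
Proposition \ref{floquet} also gives $|x(0)|\geq c'$ and $|\mu_b-\mu_{b'}|\geq c^q$. This proves the lower bound.

\medskip
Now apply the two-constants theorem on a fixed domain that is relatively compact in $\C_+$ and contains $D'$ and $z_0$. By Steps 1 and 2, it gives $|\Delta(z_0)|\leq Ce^{-c''Nq}$. For large $N$ this contradicts Step 3.
\end{proof}

\subsection{Small Coupling}
\begin{proposition}\label{small}
Under the hypotheses of Theorem \ref{main}(c), the spectrum has zero measure.
\end{proposition}
\begin{proof}
For $\lambda=0$ the exponents are $\pm\log|\xi|$, where $p(\xi+\xi^{-1})=z$. For $E\in K=p([-2,2])$, the equation $p(x)=E$ has exactly one root in $[-2,2]$, counted with multiplicity. So $L_{m-1}>L_m=0$ on $K$.

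By (F3), there is a convex complex neighborhood $O$ of $K$ on which the indices $m\pm1$ are dominated for all small $\lambda$. The same holds for the index $m$ at a fixed point $z_0\in O\cap\C_+$. These statements are uniform in $\alpha$, since they concern perturbations of a constant matrix.

As $\lambda\to0$, the line $\Lambda_1(\omega,t-z_0)$ converges, uniformly in $\omega$ and $\alpha$, to the line spanned by a free solution $\xi^{-n}$ with $|\xi|>1$. With the normalization $\psi^i(0)=1$, the right side of (\ref{two sites}) is $\lambda(\xi^{-2}-1+o(1))$. So $t-z_0\notin\cN_1$ for small $\lambda\neq0$.

For small $\lambda$ the spectrum lies in $O$. If it had positive measure, Theorem \ref{positive measure} would apply with $j=1$. Since $O\cap\C_+$ is connected, analyticity would then give $t-z_0\in\cN_1$, a contradiction.
\end{proof}

\section{Concluding the Proofs}\label{conclusion}
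\begin{proof}[Proof of Theorem \ref{general theorem}.]
By Theorem \ref{positive measure}, the set of $t\in\R^m$ for which $\Sigma_t$ has positive measure is contained in the countable union
$$\bigcup_{j=1}^m\ \bigcup_{z\in(\mathbb Q+i\mathbb Q)\cap\C_+}\{t\in\R^m:t-z\in\cN_j\}.$$
By Theorem \ref{no interior}, $\cN_j$ is locally contained in the zero set of a holomorphic function that is not identically zero. Such a function cannot vanish on a nonempty open subset of $\R^m-z$. So the union is covered by countably many zero sets of nontrivial real analytic functions on balls. It is therefore null and meager.

It remains to exclude isolated points. An isolated point of $\Sigma_t$ is an eigenvalue of every $H_{t,\omega}$, of multiplicity at most $2m$. The diagonal blocks of the eigenprojection form a stationary sequence, so the expected trace of the projection is $0$ or $\infty$. Both values are impossible. Hence $\Sigma_t$ is a Cantor set whenever it has measure zero.
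\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.]
The Sturmian subshift satisfies (B), so Theorem \ref{general theorem} applies with $d=1$ and $U(a)=\lambda a$. Changing $t_0$ only translates the spectrum. So the set of parameters with spectrum of positive measure has the form $\R\times\mathcal E$. By the theorems of Fubini and Kuratowski--Ulam, $\mathcal E$ is null and meager. This proves (a).

In case (b), the spectrum has measure zero by Theorem \ref{positive measure} and Proposition \ref{liouville}. In case (c), it has measure zero by Proposition \ref{small}. Isolated points are excluded as above.

Finally, we exclude eigenvalues in case (b) by Gordon's argument, as in \cite{DP}. The set of phases for which the potential fails to have period $q_k$ on $[-2wq_k,2wq_k]$ has measure at most $Cw/a_{k+1}$. So for almost every $\theta$ there are infinitely many denominators $q$ for which this periodicity holds.

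For such a $q$, let $P$ be the transfer matrix over one period. Every solution satisfies $\Psi(iq)=P^i\Psi(0)$ for $|i|\leq2w$. Solving the Cayley--Hamilton identity for the power of $P$ with the largest coefficient gives
$$|\Psi(0)|\leq\sum_{0<|i|\leq2w}|\Psi(iq)|.$$
So no nonzero solution is square summable. As the spectrum has measure zero, it is purely singular continuous.
\end{proof}

\begin{remark}
We expect that Sturmian potentials have no exceptional hoppings when $\gcd\{k:t_k\neq0\}=1$. For frequencies of bounded type we have not proved this outside case (c), because Proposition \ref{liouville} needs arbitrarily high powers. For these frequencies and $w\geq2$, we also do not know whether eigenvalues can occur, and we have not extended the limit of the dimension found in \cite{Lu}.
\end{remark}

\appendix
\section{Disjoint Occurrences of Words}
The following is a variant of an observation in \cite{DL1}.

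\begin{propsec}\label{words}
There are $\kappa>0$ and arbitrarily large $l$ with the following property. For every legal word $u$ of length $l$ or $2l$, almost every sequence contains disjoint copies of $u$ that cover a proportion at least $\kappa$ of its sites.
\end{propsec}
\begin{proof}
Take a large $n$ from (B), and put $l=\lfloor n/4\rfloor$ and $s=|u|$. We claim that $u$ is contained in a legal word $v$ with $|v|\leq2s\leq n$ that has no period $\leq s/2$.

If $u$ has no such period, take $v=u$. Otherwise $u$ has a period $a\leq s/2$. Extend an occurrence of $u$ to the right until this period breaks, which must happen because $\Omega$ is minimal and infinite. Let $v$ run from the start of the last copy of $u$ in the periodic stretch up to and including the letter that breaks it. Then $s<|v|\leq s+a$.

Suppose that $v$ had a period $b\leq s/2$. By the theorem of Fine and Wilf, $v$ without its last letter would have period $\gcd(a,b)$. The last letter equals the letter $b$ places earlier, and so it would equal the letter $a$ places earlier. This is a contradiction, and the claim follows.

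Occurrences of $v$ are thus more than $s/2$ apart, and by (B) their frequency is at least $c/n\geq c/(8l)$. Keeping every second occurrence gives disjoint copies of $u$ that cover a proportion at least $c/16$.
\end{proof}

\section{Floquet Solutions at Large Energy}
The separation of the moduli of the roots in the next proof is familiar from the theory of banded Toeplitz matrices \cite{SS}.

\begin{propsec}\label{floquet}
Let $d=1$, $t_0=0$ and $\gcd\{k:t_k\neq0\}=1$, and let $\epsilon>0$. There are $c>0$ and $z_0$ with $\operatorname{Im}z_0\geq1/\epsilon$ such that the following holds. For every $q$ and every $q$-periodic potential $V$ with $|V|\leq|\lambda|$, the equation $(T+V)\psi=z_0\psi$ has $w$ Floquet solutions $x_b$ that decay at $+\infty$. They satisfy
$$c|x_b(n)|\leq|x_b(n+1)|\leq\epsilon|x_b(n)|\quad\text{for all }n,$$
and their multipliers satisfy $|\mu_b-\mu_{b'}|\geq c^q$ for $b\neq b'$.
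\end{propsec}
\begin{proof}
Let $z\to\infty$ along a ray in $\C_+$. The equation $T(\zeta)=z$ has $w$ roots of modulus comparable to $|z|^{1/w}$, and the other $w$ roots are their reciprocals.

Consider two large roots $\zeta$ and $\zeta'=\varrho\zeta e^s$, where $\varrho\neq1$ is a $w$-th root of unity and $s\to0$. By the gcd condition, there is a least $k\in[1,w-1]$ with $t_{w-k}(\varrho^{-k}-1)\neq0$. Expanding the identity $T(\zeta')=T(\zeta)$ gives
$$s=-\frac{t_{w-k}(\varrho^{-k}-1)}{wt_w}\,\zeta^{-k}(1+o(1)).$$
For all but finitely many rays, the leading term has nonzero real part for every pair of roots. Fix such a ray. Then the ratios of consecutive moduli among all $2w$ roots $\zeta_b$ are at least $1+\delta$, where $\delta=c|z|^{-(w-1)/w}$.

Define coefficients $c_b(n)$ by $\psi(n+k)=\sum_bc_b(n)\zeta_b^k$ for $-w\leq k<w$. By Lagrange interpolation, the equation $(T+V)\psi=z\psi$ becomes
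$$c_b(n+1)=\zeta_b\Big(c_b(n)-\frac{V(n)\psi(n)}{\zeta_bT'(\zeta_b)}\Big),\qquad\psi(n)=\sum_bc_b(n).$$
Here $|\zeta_bT'(\zeta_b)|\sim w|z|$. So the transfer matrices have the form $\mathrm{diag}(\zeta_b)(1+O(1/|z|))$, and $1/|z|=o(\delta)$.

Order the roots by decreasing modulus. For each $i$, the cone of aperture $C/(\delta|z|)$ around the span of the first $i$ axes is forward invariant. The corresponding cone around the span of the remaining axes is backward invariant. Hence the $b$-th Floquet solution stays within an angle $o(1)$ of the $b$-th axis at all times.

Along this solution, $\psi(n)=c_b(n)(1+o(1))$ and $c_b(n+1)/c_b(n)=\zeta_b(1+o(\delta))$. For the $w$ small roots, this gives the bounds on $|x_b(n+1)/x_b(n)|$ once $z_0=z$ is large. It also shows that the moduli of their multipliers are at least $c^q$ and differ by factors of at least $1+\delta/2$. After decreasing $c$, the last claim follows.
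\end{proof}

\end{document}
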